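# Optimal control of polling systems in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single server attends $K$ queues and loses a random amount of time whenever it switches between them. We determine the minimal long-run holding cost as the load tends to one, over all non-anticipating routing, service and idling policies, and we construct policies that attain it. The number of queues is arbitrary, arrivals are renewal, and switchover times may be sequence dependent. The limit is the unique eigenvalue of a scalar first-order differential equation. This makes rigorous the heavy-traffic analysis of setup times proposed by Reiman and Wein for two queues, and extends it to free routing among any number of queues. For linear costs we give an explicit asymptotically optimal policy for cyclic routing. We also show that fixed polling tables always come within a factor $4/3$ of the dynamic optimum, and that with three queues it can happen that no polling table is asymptotically optimal.

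## 1. Introduction

The basic control question for a polling system is when the server should leave a queue and where it should go next. See [4] for a survey.

### Previous results

*Exact results* cover special cases, such as two queues with a symmetric cost structure [11] and fully symmetric systems [17]. For general systems there are lower bounds [3, 16], approximately optimized polling tables [5], and heuristics, such as the recent index policies of [23]. The fluid bound of Lan and Olsen [16] applies to stochastic systems only under local or static scheduling. Periodic schedules are near-optimal in a deterministic fluid model with a maximum-workload criterion [21].

*Large switchover times.* Hu, Dong and Perry [12] prove that binomial-exhaustive service is asymptotically optimal when the switchover times grow and the load is fixed. They assume Poisson arrivals and a prescribed visit order, and compare with a class of non-idling Markovian policies. Their limit problem is deterministic. For a cyclic order and separable convex costs, exhaustive service is optimal in their limit.

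*Heavy traffic.* When the load tends to one with fixed switchover times, randomness survives in the limit and the queue-length vector does not collapse to one dimension. Coffman, Puhalskii and Reiman [8, 9] found an averaging principle for exhaustive service. Limit theorems for other fixed disciplines appear in [14, 24]. Reiman and Wein [22] *assumed* that averaging also holds under control and derived a diffusion control problem for two queues. Markowitz, Reiman and Wein [19, 20] made the same assumption for several queues served in a fixed cycle. To our knowledge, no asymptotic optimality theorem for this problem has been proved, even for two queues with general linear costs.

### What is new

Theorem 1 solves the heavy-traffic problem, with a lower bound for all policies and a matching construction. Theorem 2 gives an explicit policy for cyclic routing. It also shows that exhaustive service is then strictly suboptimal unless all queues have the same cost per unit of work. Theorem 3 bounds the value of dynamic control over fixed tables. Theorem 4 shows that the optimal route can be aperiodic.

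The idea is to charge a price $p$ per unit of switchover time. At a fixed workload $w$, this gives a deterministic scheduling problem with value $H(w,p)$, which plays the role of the effective Hamiltonian in homogenization theory. A typical stretch of the trajectory of *any* policy can be closed up into a periodic schedule, so it costs at least about $H$ per unit time. The lower bound therefore needs no averaging principle for the competing policies.

## 2. Model and results

### 2.1 The system

There are $K\ge2$ job classes. The server moves on a finite, strongly connected directed graph of *stations*. Each station belongs to one class, and each class has at least one station. Traversing an edge $e$ takes a random time $V_e$ with mean $s_e>0$. The complete graph gives free routing, and a directed cycle gives a prescribed polling table.

Class-$k$ service requirements are distributed as $S_k>0$, with mean $m_k$. In system $\varepsilon\in(0,\tfrac12)$, class-$k$ arrivals form a stationary renewal process with interarrival times distributed as $U_k/(1-\varepsilon)$, where $U_k>0$ has mean $1/\lambda_k$. Put $\rho_k=\lambda_km_k$ and $\rho=(\rho_1,\dots,\rho_K)$. We assume $\sum_k\rho_k=1$, so the load is $1-\varepsilon$. All primitives are independent and have finite moments of all orders. We assume
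$$D:=\tfrac12\sum_k\lambda_k\nu_k>0,\qquad\text{where }\nu_k:=\operatorname{Var}S_k+\rho_k^2\operatorname{Var}U_k .$$
The system starts empty, with the server at a station $i_0$.

At each instant the server is switching, idling, or working on the oldest job of its station's class. Service may be interrupted and resumed, but a switch may not. A *policy* may use the whole history and independent randomization. It may also use the requirements of the jobs that have arrived and the time of the next arrival in each class. It has no other knowledge of the future. In particular, it does not know the duration of a switch before starting it.

Let $Q_k(t)$ be the number of class-$k$ jobs present, and put
$$X(t)=\varepsilon\,(m_1Q_1(t),\dots,m_KQ_K(t)).$$
Write $|x|=\sum_k|x_k|$. The cost function $h:\mathbb R_+^K\to\mathbb R_+$ is continuous, positive away from $0$, and positively homogeneous of degree $q\ge1$. For a policy $P$, let $\underline J_\varepsilon(P)$ and $\overline J_\varepsilon(P)$ be the lower and upper limits, as $t\to\infty$, of
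$$\frac1t\,\mathbb E\int_0^t h(X(v))\,dv .$$
These are $\varepsilon^q$ times the unscaled long-run costs.

### 2.2 Fluid cycles

A *fluid path* consists of a finite walk in the graph, a nonnegative duration for each visit, and a continuous trajectory $x(\cdot)$ in $\mathbb R_+^K$. During a visit to class $k$ the velocity is $\rho-\mathbf e_k$, where $\mathbf e_k$ is the $k$th unit vector. Switches take no time, but the path has a *charge*, the sum of $s_e$ over its edges. The *level* $|x|$ is constant along the path.

A *cycle* is a fluid path of positive duration that returns to its initial station and state. A *unit cycle* has level $1$. For a unit cycle $C$, put
$$a_C=\frac{\text{charge}}{\text{duration}},\qquad c_C=\text{time average of }h(x).$$
Let $a_*=\inf_C a_C$ and $c_*=\inf_C c_C>0$, and define
$$H(w,p)=\inf_C\Big\{c_Cw^q+\frac{a_C\,p}{w}\Big\},\qquad w>0,\ p\ge0. \tag{1}$$

Fix a closed walk from $i_0$ through all stations. A *gated tour* follows this walk and serves exactly the fluid present when it begins. This is the globally gated discipline of [6]. From any state $x$, a gated tour lasts $|x|$ and ends at $|x|\rho$. A *standard cycle* is a unit cycle that starts at station $i_0$ in state $\rho$ and ends with a gated tour.

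### 2.3 Menu policies

A *menu* is a partition of $[0,\infty)$ into finitely many intervals, with a standard cycle for each interval. Write $C(w)$ for the cycle assigned to $w$. The *menu policy* repeats the following round.

1. Read $w=|X|$ and follow the walk of $C(w)$.
2. At a class-$k$ visit of fluid duration $b$ before the final tour, serve $\lfloor bw/(\varepsilon m_k)\rfloor$ jobs, leaving earlier if the queue empties.
3. On the final tour, serve exactly the jobs present when that tour began.

This policy uses only queue lengths. It never preempts or idles.

### 2.4 Results

**Theorem 1.**

(a) There is exactly one pair $(\gamma,p)$, with $\gamma\in\mathbb R$ and $p\in C[0,\infty)\cap C^1(0,\infty)$, such that $p\ge0$, $p(0)=0$, $p(w)=O(w^q)$ as $w\to\infty$, and
$$Dp'(w)-p(w)+H(w,p(w))=\gamma\qquad(w>0). \tag{2}$$

(b) Every family of policies $P_\varepsilon$ satisfies $\liminf_{\varepsilon\to0}\underline J_\varepsilon(P_\varepsilon)\ge\gamma$.

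(c) For every $\delta>0$ there is a menu whose policy satisfies $\limsup_{\varepsilon\to0}\overline J_\varepsilon\le\gamma+\delta$.

Thus the optimal unscaled cost is $(\gamma+o(1))\varepsilon^{-q}$. Letting $\delta\to0$ slowly with $\varepsilon$ gives an asymptotically optimal family of menu policies.

The remaining theorems concern linear costs $h(x)=\sum_kh_kx_k$. Label the classes so that $h_K=\min_kh_k$, and put
$$\alpha=\tfrac12\sum_k\rho_k(1-\rho_k),\qquad \beta=\tfrac12\sum_k(h_k-h_K)\rho_k(1-\rho_k).$$

**Theorem 2 (cyclic routing).** Let the graph be $1\to2\to\dots\to K\to1$, with total mean switchover time $s$. Then
$$H(w,p)=h_Kw+\begin{cases}2\sqrt{\beta sp},&\alpha^2sp\le\beta w^2,\\[2pt] \beta w/\alpha+\alpha sp/w,&\text{otherwise.}\end{cases}$$
Let $\tau(w)=\sqrt{s\,p(w)/\beta}$, where $p$ solves (2), and let $\tau\equiv\infty$ if $\beta=0$. The following policy has $\overline J_\varepsilon\to\gamma$.

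> Serve classes $1,\dots,K-1$ exhaustively. On reaching class $K$, read $w=|X|$. Serve until the queue is empty or time $\rho_K\tau(w)/\varepsilon$ has elapsed, finishing the job in service.

Exhaustive service of all classes has limiting cost $(h_K+\beta/\alpha)(D+\alpha s)$, which exceeds $\gamma$ whenever $\beta>0$.

For $K=2$, cyclic routing is no restriction, and this is the setup-time problem of [22].

Now let the graph be arbitrary. A menu with a single cycle $C$ follows a fixed polling table and does not depend on $\varepsilon$. We will see that its limiting cost is $c_C(D+a_C)$. Define
$$\gamma_{\rm fix}=\inf_C c_C(D+a_C).$$

**Theorem 3 (the value of dynamic control).** The infimum of the limiting costs of single-cycle menus is $\gamma_{\rm fix}$, and
$$\gamma\le\gamma_{\rm fix}\le\min\Big\{\frac43,\ 1+\frac D{a_*}\Big\}\,\gamma .$$
Moreover, $\gamma_{\rm fix}=\gamma$ if and only if $h_1=\dots=h_K$. In that case $\gamma=h_1(D+a_*)$.

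The second bound tends to $1$ when the switchover times are scaled up, in agreement with the optimality of static policies in [12].

**Theorem 4 (no optimal table).** Let $K=3$, $\rho_k=1/3$ and $h(x)=|x|$. Let the graph be $1\leftrightarrow3\leftrightarrow2$, and let $s_1,s_2$ be the mean round-trip times from station $3$ to stations $1,2$. For uncountably many values of $s_1/s_2$, the following holds. For every polling table, every family of policies whose route repeats that table has $\liminf_{\varepsilon\to0}\underline J_\varepsilon>\gamma$, whatever its service decisions.

Below, $B$ denotes a constant that may change from line to line.

## 3. Fluid cycles and the differential equation

Multiplying the states and durations of a fluid path by a positive constant gives another fluid path with the same charge. Hence a cycle of level $w$, duration $\tau$ and charge $\sigma$ satisfies
$$\int_0^\tau h(x(v))\,dv+p\sigma\ \ge\ \tau H(w,p)\qquad(p\ge0). \tag{3}$$

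The function $y\mapsto\inf_C(c_C+a_Cy)$ is finite, concave, nondecreasing and upper semicontinuous on $[0,\infty)$, hence continuous. So $H$ is continuous, and it is nondecreasing in $p$. If $(a_0,c_0)$ are the parameters of one fixed unit cycle, then
$$c_*w^q=H(w,0)\le H(w,p)\le c_0w^q+a_0p/w. \tag{4}$$

**Lemma 1.**

(a) Given $0<\eta<M$, there is $B$ with the following property. Any two station–state pairs whose states lie in $[\eta,M]^K$ and have equal level are joined by a fluid path with duration and charge at most $B$.

(b) The pairs $(a_C,c_C)$ of standard cycles are dense among those of all unit cycles.

*Proof.* (a) Suppose $0\le b\le x$ componentwise. A closed walk through all stations that serves each class $k$ for time $b_k$ is feasible, and it moves $x$ to $x-b+|b|\rho$. Given $d$ with $\sum_kd_k=0$, put $t=\max_k|d_k|/\rho_k$ and $b=t\rho-d$. Then $0\le b_k\le2t$ and $|b|=t$. If $x\in[\eta,M]^K$ and $2t\le\eta$, the walk therefore moves $x$ to $x+d$. A bounded number of such steps covers the segment between the two states. Finish by walking to the required station with visits of zero duration.

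(b) Replace a unit cycle $x(v)$ by $(1-\eta)x(v/(1-\eta))+\eta\rho$. This is a unit cycle with positive coordinates, and its parameters converge to the original ones as $\eta\to0$. Steer to it from $(i_0,\rho)$, repeat it $n$ times, walk to $i_0$, and make a gated tour. Let $n\to\infty$. ∎

A *rule* assigns a unit cycle $C(w)$ to each $w>0$. Write
$$u(w)=a_{C(w)}/w,\qquad f(w)=c_{C(w)}w^q .$$
We require $u$ and $f$ to be locally bounded on $(0,\infty)$ and continuous outside a finite set of *thresholds*, and $u(w)\to0$ as $w\to\infty$. A menu is a rule whose thresholds are the endpoints of its intervals. The *density* and the *value* of a rule are
$$\pi(w)=\text{const}\cdot\exp\Big(\frac1D\int_1^w(u(v)-1)\,dv\Big),\qquad \Gamma=\int_0^\infty f\pi\,dw,$$
where the constant makes $\pi$ a probability density.

The density has an exponential tail. Since $e^{w/D}\pi(w)$ is nondecreasing, it is also bounded. Let $\varphi\ge0$ be locally Lipschitz on $[0,\infty)$, with $\varphi(0)=0$ and with $\varphi,\varphi'$ of polynomial growth. Integrating $D(\varphi\pi)'$ gives
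$$\int_0^\infty(D\varphi'-\varphi+u\varphi)\,\pi\,dw=0. \tag{5}$$

**Lemma 2.** Theorem 1(a) holds. In addition:

(i) $p(w)>0$ for $w>0$, and $p(w)\ge c_*w^q-\gamma$.

(ii) $\gamma$ is the infimum of $\Gamma$ over all menus.

(iii) For each $\kappa\in(0,\gamma)$ there is a Lipschitz function $\varphi\ge0$ on $\mathbb R$, supported on an interval $[0,w_\kappa]$ and $C^1$ except at its endpoints, such that
$$D\varphi'-\varphi+H(w,\varphi)\ge\kappa\qquad(w>0,\ w\ne w_\kappa).$$

*Proof.* Set $H(w,p)=c_*w^q$ for $p<0$. For $\kappa>0$, consider
$$Dp'=\kappa+p-H(w,p),\qquad p(0)=0 .$$

*The initial value problem.* A solution started instead from $p(\eta)=0$ is at most $\kappa(e^{w/D}-1)$. It is bounded below on bounded intervals, because the equation is linear where $p\le0$. By (4), its derivative is bounded on bounded intervals, uniformly in $\eta$. Letting $\eta\to0$, Arzelà–Ascoli gives a solution $p_\kappa$ that is locally Lipschitz on $[0,\infty)$. Since $H$ is nondecreasing in $p$, any two solutions with $\kappa'\ge\kappa$ satisfy
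$$0\le p_{\kappa'}-p_\kappa\le(\kappa'-\kappa)(e^{w/D}-1).$$
So $p_\kappa$ is unique, and it is continuous and nondecreasing in $\kappa$.

*Shooting.* We have
$$D\,(e^{-w/D}p_\kappa)'\le e^{-w/D}(\kappa-c_*w^q), \tag{6}$$
with equality wherever $p_\kappa\le0$. Hence $p_\kappa(w)>0$ when $0<c_*w^q<\kappa$. Either $p_\kappa$ stays positive, or it has a first positive zero $w_\kappa$, with $c_*w_\kappa^q\ge\kappa$, and is negative afterwards.

Let $\mathcal N$ be the set of $\kappa$ of the second kind. It is an open initial segment of $(0,\infty)$, and by (6) it contains all small $\kappa$. For $\kappa\in\mathcal N$, the function $\varphi=p_\kappa^+$ has the properties in (iii). Since $f+u\varphi\ge H(w,\varphi)$, identity (5) gives $\kappa\le\Gamma$ for every menu. Thus $\mathcal N=(0,\gamma)$ for some finite $\gamma$, and $p:=p_\gamma$ is positive on $(0,\infty)$.

*Growth.* For $\kappa<\gamma$ and $2a_0\le w\le w_\kappa$, (4) gives $Dp_\kappa'\ge p_\kappa/2-c_0w^q$. Integrating backwards from $w_\kappa$,
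$$p_\kappa(w)\le\frac{c_0}D\int_0^\infty e^{-v/(2D)}(w+v)^q\,dv .$$
This bound is trivial for $w>w_\kappa$. Letting $\kappa\uparrow\gamma$ shows that $p=O(w^q)$. Integrating (6) over $[w,\infty)$ with $\kappa=\gamma$ then completes (i).

*Optimality and uniqueness.* Let $(\gamma,p)$ now be any pair as in Theorem 1(a). Since $Dp'\le\gamma+p$, we have $p(w)=O(w)$ near $0$. By (4), $p'$ is bounded near $0$ and has polynomial growth. So (5) gives, for every rule,
$$\Gamma-\gamma=\int_0^\infty\big[f+up-H(w,p)\big]\,\pi\,dw\ \ge0. \tag{7}$$

Fix $\delta>0$. We use Lemma 1(b) to build a menu that makes the bracket small.

- On a short interval $[0,\eta)$, use a cycle with $a_C\le a_*+\delta$. The bracket is at most $c_Cw^q+\delta p/w$.
- On $[M,\infty)$, with $M$ large, use a cycle with $c_C\le c_*+\delta$. The bracket is at most $\delta w^q+a_Cp/w$.
- On $[\eta,M)$, continuity and compactness give finitely many intervals and cycles for which the bracket is at most $\delta$.

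The bracket is then at most $B\delta(1+w^q)$ everywhere, with $B$ independent of $\delta$. Since $f\ge c_*w^q$, we get $\Gamma-\gamma\le B\delta(1+\Gamma/c_*)$. This proves (ii), which determines $\gamma$. Uniqueness for the initial value problem then determines $p$. ∎

## 4. Estimates valid for every policy

Fix a policy for each $\varepsilon$, and horizons $t_\varepsilon\ge\varepsilon^{-3}$. For a process $Z$, write
$$\langle Z\rangle=\frac1{t_\varepsilon}\,\mathbb E\int_0^{t_\varepsilon}Z(t)\,dt .$$
This is expectation at a uniformly chosen time. The horizons can be chosen so that $\langle h(X)\rangle$ approximates either $\underline J_\varepsilon$ or $\overline J_\varepsilon$. It therefore suffices to study $\langle h(X)\rangle$ for arbitrary such horizons.

Let $W_k$ be the unfinished class-$k$ work, and put $W=\sum_kW_k$. Let $I(t)$ be the indicator that the server is not working. Let $R_k(t)$ be $1-\varepsilon$ times the time to the next class-$k$ arrival, and define
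$$z(t)=\varepsilon\Big(W(t)-\sum_k\rho_kR_k(t)\Big).$$
Correcting test functions by residual times in this way is in the spirit of [7].

**Lemma 3.** For every $\varphi\in C_c^\infty(\mathbb R)$,
$$\varepsilon^{-1}\langle\varphi(z)I\rangle=\langle\varphi(z)-D\varphi'(z)\rangle+O(\varepsilon).$$

*Proof.* Between arrivals, $\dot z=\varepsilon(I-\varepsilon)$ and $\dot R_k=-(1-\varepsilon)$. At a class-$k$ arrival, $R_k$ jumps from $0$ to a fresh copy of $U_k$, and $z$ jumps by $\varepsilon\xi$. Here $\xi=S_k-\rho_kU_k$ has mean $0$ and variance $\nu_k$.

Let $\Phi'=\varphi$, and put
$$\Psi=\Phi(z)-\tfrac12\varepsilon^2\varphi'(z)\sum_k\lambda_k\nu_kR_k .$$
Between arrivals,
$$\dot\Psi=\varepsilon\varphi(z)(I-\varepsilon)+\varepsilon^2D\varphi'(z)+O\big(\varepsilon^3(1+|R|)\big).$$
At a class-$k$ arrival, in terms of the values just before it, $\Psi$ jumps by
$$\varepsilon\varphi(z)\xi+\tfrac12\varepsilon^2\varphi'(z)(\xi^2-\lambda_k\nu_kU_k)+O\big(\varepsilon^3(|\xi|^3+|\xi|U_k+|\xi||R|)\big).$$
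The first two terms have conditional mean zero. The arrival streams are independent and stationary, so the error terms up to time $t_\varepsilon$ have total expectation $O(\varepsilon^3t_\varepsilon)$. Also $\mathbb E|\Psi(t)|$ is bounded. Take expectations in $\Psi(t_\varepsilon)-\Psi(0)$ and divide by $\varepsilon^2t_\varepsilon$. ∎

### Windows

Fix $T\ge1$. The *window* at $t$ is the interval $[t,t+T/\varepsilon]$. *Scaled time* means real time multiplied by $\varepsilon$.

Let $N_k$ and $A_k$ be the cumulative number and work of class-$k$ arrivals, extended stationarily to negative times. Put $A=\sum_kA_k$. By the functional law of large numbers, there are $\delta_\varepsilon\to0$ such that the following event $G_t$ has probability tending to $1$, uniformly in $t$. For all $k$ and all $|v|\le1/\delta_\varepsilon$, both
$$\varepsilon\,[A_k(t+v/\varepsilon)-A_k(t)]\quad\text{and}\quad\varepsilon m_k\,[N_k(t+v/\varepsilon)-N_k(t)]$$
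are within $\delta_\varepsilon$ of $\rho_kv$.

On $G_t$, for each fixed $M$ and uniformly over $t'$ in the window,
$$\begin{gathered}z(t')=\varepsilon W(t')+o(1)=z(t)+\varepsilon\int_t^{t'}I+o(1),\\ \min(X_k(t'),M)=\min(\varepsilon W_k(t'),M)+o(1).\end{gathered} \tag{8}$$
The first line is work balance, together with $\varepsilon R_k=o(1)$. For the second, the class-$k$ jobs present are exactly those that have arrived since some time $t''$, and at most one is partly served. So both minima equal $\min(\varepsilon\rho_k(t'-t''),M)+o(1)$.

Next we compare switchover times with their means. By Wald's identity, the expected number of switches started in a unit interval is at most $2/\min_e\mathbb E\min(V_e,1)$. Let $\tilde V(t)$ be the remaining duration of the switch in progress at $t$, or $0$ if there is none. Then, for all $r\ge1$,
$$\mathbb E\,\tilde V(t)^r\le B\sum_{n\ge0}\max_e\mathbb E(V_e-n)_+^r<\infty. \tag{9}$$

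Let $Y(t)$ be the time spent switching in the window. Let $\sigma(t)$ be the sum of $s_e$ over the switches started in it. Apply the strong law to the successive traversals of each edge after $t$, and use (9). For each $\delta\in(0,1)$ this gives a constant $B_\delta$, independent of $\varepsilon$, $t$, $T$ and the policy, such that
$$|Y(t)-\sigma(t)|\le\delta\sigma(t)+B_\delta \tag{10}$$
with probability at least $1-\delta$.

Call $t$ *regular* if $G_t$ and (10) hold and the non-working time in the window is at most $\varepsilon^{-1/2}$. If $t$ is regular and $z(t)\le M$, then (8) shows that throughout the window
$$X_k=\varepsilon W_k+o(1),\qquad z=z(t)+o(1),\qquad|X|=z(t)+o(1). \tag{11}$$

**Lemma 4.** Suppose $\langle h(X)\rangle$ is bounded along a sequence $\varepsilon\to0$. Along a subsequence, the law of $z$ under $\langle\cdot\rangle$ converges to an atomless probability measure $\mu$ on $[0,\infty)$, and
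$$\varepsilon^{-1}\langle\varphi(z)I\rangle\to\int(\varphi-D\varphi')\,d\mu\qquad(\varphi\in C_c^\infty(\mathbb R)). \tag{12}$$
Moreover, $\limsup\langle\mathbf 1\{t\text{ is not regular}\}\rangle\le\delta$ for every $T$ and $\delta$.

*Proof.* Since $h(x)\ge|x|^q\min_{|y|=1}h(y)$, the laws of $X$ are tight. By (8), so are those of $z$, and their limits are carried by $[0,\infty)$. Lemma 3 gives (12).

Given $w_0\ge0$ and $\eta>0$, choose $\varphi\in C_c^\infty(\mathbb R)$ with $0\le\varphi\le\eta$, $\varphi'\ge-\eta$ and $\varphi'(w_0)=1$. The limit in (12) is nonnegative, so $D\mu\{w_0\}\le(1+D)\eta$. Hence $\mu$ has no atoms.

On $G_t\cap\{z(t)\le M\}$, the process $z$ stays in $[-1,M+T+1]$ during the window. Apply Lemma 3 with $\varphi$ dominating the indicator of this interval. It shows that the non-working time in such windows, averaged over $t\le t_\varepsilon-T/\varepsilon$, is $O(1)$. By Markov's inequality, the fraction in which it exceeds $\varepsilon^{-1/2}$ tends to $0$. Let $M\to\infty$ and use tightness. ∎

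## 5. The lower bound

*Proof of Theorem 1(b).* Suppose $\langle h(X)\rangle\to J<\infty$ along a sequence, and take $\mu$ from Lemma 4. We claim that every nonnegative $\varphi\in C_c^\infty(\mathbb R)$ satisfies
$$J+\int(\varphi-D\varphi')\,d\mu\ \ge\ \int H(w,\varphi(w))\,d\mu(w). \tag{13}$$

Fix $M>1$ and small $\eta,\delta>0$. Consider a regular $t$ with $z(t)\in[1/M,M]$. We turn its window into an exact fluid path $y$. Delete the non-working time and pass to scaled time. Keep the server's actual sequence of visits and working times, and start from
$$y_k(0)=\varepsilon W_k(t)+\eta .$$
By $G_t$ and (11), $y_k=X_k+\eta+o(1)$ at corresponding times. For small $\varepsilon$, all coordinates therefore stay above $\eta/2$, so $y$ is a fluid path. Its duration is $T'=T-o(1)$, its charge is $\sigma(t)$, and its level is $w'=z(t)+K\eta+o(1)$.

By Lemma 1(a), $y$ can be closed into a cycle. The added duration and charge are bounded independently of $T$. Apply (3) to this cycle with the price
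$$\hat p=(1-\delta)\inf_{\text{window}}\varphi(z).$$
Since $H\ge0$, we obtain
$$\int_0^{T'}h(y)+\hat p\,\sigma(t)\ge T'H(w',\hat p)-B,$$
where $B$ does not depend on $T$ or $\varepsilon$. By (10),
$$\int_{\text{window}}\varphi(z)I\ \ge\ \hat p\,\sigma(t)-B_\delta\|\varphi\|_\infty .$$
Combine these inequalities and use the uniform continuity of $h$ and $H$ on compact sets:
$$\frac1T\int_t^{t+T/\varepsilon}\big[\varepsilon h(X)+\varphi(z)I\big]\ \ge\ H\big(z(t),\varphi(z(t))\big)-\omega(\eta+\delta)-\frac{B'}T-o(1).$$
Here $\omega$ is a modulus of continuity depending on $M$ and $\varphi$, and $B'$ does not depend on $T$ or $\varepsilon$.

For all other $t$, the left side is nonnegative. Integrate over $t\le t_\varepsilon-T/\varepsilon$, divide by $t_\varepsilon$, and take expectations. The result on the left is at most $\langle h(X)\rangle+\varepsilon^{-1}\langle\varphi(z)I\rangle$. Let $\varepsilon\to0$ using Lemma 4, then $T\to\infty$, then $\eta,\delta\to0$. This gives (13) with the right-hand integral restricted to $[1/M,M]$. Letting $M\to\infty$ proves the claim.

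Now fix $\kappa\in(0,\gamma)$, and apply (13) to mollifications of the function $\varphi$ in Lemma 2(iii). They converge uniformly, and their derivatives converge boundedly outside two points. Since $\mu$ has no atoms, dominated convergence and Fatou's lemma give (13) for $\varphi$ itself. Therefore
$$J\ge\int\big[D\varphi'-\varphi+H(w,\varphi)\big]\,d\mu\ge\kappa .$$
Let $\kappa\uparrow\gamma$. ∎

## 6. Averaging and the upper bound

Say that a family of policies *implements* a rule if it has the following two properties.

**(A)** The server never idles. There are an integer $n_0$ and a nondecreasing function $g:(0,\infty)\to(0,\infty)$, with $g(\infty)=\infty$, such that at most $n_0$ switches start in any interval of length at most $g(x)/\varepsilon$ throughout which $\min(\varepsilon W,|X|)\ge x$.

**(B)** For each compact $F\subset(0,\infty)$ containing no threshold, there is a constant $B_F$ as follows. For each $T$ and all sufficiently small $\varepsilon$, every regular $t$ with $z(t)=w\in F$ satisfies
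$$|\sigma(t)-Tu(w)|+\Big|\varepsilon\int_t^{t+T/\varepsilon}h(X)-Tf(w)\Big|\le B_F .$$

**Proposition 5.** If a family of policies implements a rule of value $\Gamma$, then $\underline J_\varepsilon\to\Gamma$ and $\overline J_\varepsilon\to\Gamma$.

We use two standard facts. First, a random walk with negative drift, whose steps have all moments, has a supremum with all moments [15]. Second, the centred renewal-reward process $Z(v)=A(t)-A(t-v)-(1-\varepsilon)v$ satisfies the Burkholder-type bound
$$\mathbb E\sup_{v\le L}|Z(v)|^r\le B_rL^{r/2}\qquad(L\ge1,\ r\ge2). \tag{14}$$
This bound is uniform in $\varepsilon$, because changing $\varepsilon$ only rescales time.

*Proof.* **Step 1: all moments of $|X(t)|$ are bounded, uniformly in $t$ and $\varepsilon$.**

List the requirements of the class-$k$ jobs that have arrived by time $t$, most recent first, as $S_{k,1},S_{k,2},\dots$. Put
$$\Lambda(t)=\sum_k\Big(m_k+\sup_{n\ge0}\Big\{\Big|\sum_{l\le n}(S_{k,l}-m_k)\Big|-\frac{nm_k}2\Big\}\Big).$$
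The work $W_k$ lies between the sums of the first $Q_k-1$ and the first $Q_k$ terms of the list. Hence
$$\tfrac12|X|-\varepsilon\Lambda\le\varepsilon W\le2|X|+\varepsilon\Lambda. \tag{15}$$
The variable $\Lambda(t)$ has all moments. It changes only at arrivals, and requirements are independent of arrival times. So its supremum over an interval of length $L$ has $r$th moment at most $B_r(1+L)$.

Let $M=4n_0\sum_es_e$ and $\Delta=M/\varepsilon$, and choose $x$ with $g(x)\ge M$. For $j\ge1$, let *block $j$* be $(t-j\Delta,\,t-(j-1)\Delta]$, regarding the system as empty before time $0$. We may draw the switchover times from a separate i.i.d. stack for each block and edge. Let $\Xi_j$ be the sum of the first $n_0$ entries of all the stacks of block $j$. The $\Xi_j$ are i.i.d. with mean $M/4$.

Let $\Lambda_j$ be the supremum of $\Lambda$ over block $j$, plus the value of $\tilde V$ at its right endpoint. By (9), $\mathbb E\Lambda_j^r\le B_r/\varepsilon$.

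Take the smallest $j$ such that $\min(\varepsilon W,|X|)<x$ somewhere in block $j$. By (A), at most $n_0$ switches start in each of blocks $1,\dots,j-1$. The server never idles, so (15) gives
$$W(t)\le\frac{2x}\varepsilon+\Lambda_j+A(t)-A(t-j\Delta)-(j-1)\Delta+\sum_{i<j}\Xi_i .$$
Consequently
$$W(t)\le\frac{2x+M}\varepsilon+\sup_{v\ge0}\Big(Z(v)-\frac{\varepsilon v}4\Big)+\sup_j\Big(\sum_{i<j}\Xi_i-\frac{jM}2\Big)_++\sup_j\Big(\Lambda_j-\frac{jM}4\Big)_+ .$$

For $y\ge1$, (14) bounds the probability that the first supremum exceeds $y/\varepsilon$ by
$$\sum_{n\ge0}\mathbb P\Big(\sup_{v\le2^ny/\varepsilon^2}|Z(v)|>\frac{2^ny}{8\varepsilon}\Big)\le B_ry^{-r/2}.$$
The second supremum has all moments, and its law does not depend on $\varepsilon$. The third has $r$th moment at most
$$\sum_j(jM/4)^{-2}\,\mathbb E\Lambda_j^{r+2}\le B_r/\varepsilon .$$
Thus all moments of $\varepsilon W(t)$ are uniformly bounded. By (15), so are those of $|X(t)|$.

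**Step 2: for $\eta>0$ and small $\varepsilon$, the time in a window spent switching while $z\ge\eta$ has second moment at most $B_\eta T^2$.**

Cut the window into $O(T)$ pieces of length at most $\min(\eta/4,g(\eta/8))/\varepsilon$. With probability $1-O(\varepsilon^2)$, a given piece receives at most $\eta/(2\varepsilon)$ work and has $\Lambda\le\eta/(4\varepsilon)$ throughout.

Suppose this happens and $z\ge\eta$ somewhere in the piece. Since $\varepsilon W\ge z$, we have $\varepsilon W\ge\eta/2$ throughout the piece. By (15), $|X|\ge\eta/8$ throughout. By (A), the switching time in the piece is then at most the initial value of $\tilde V$ plus the durations of the next $n_0$ switches.

On the exceptional event, the switching time is $O(1/\varepsilon)$. So each piece contributes a bounded second moment, and Minkowski's inequality gives the claim.

**Step 3: identification of the limit.**

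By Step 1, Lemma 4 applies. Let $\mu$ be a subsequential limit and let $\varphi\in C_c^\infty(0,\infty)$. Since $\mu$ has no atoms, there is a finite union $F\subset(0,\infty)$ of compact intervals, containing no threshold, with $\mu(F)>1-\delta$.

For regular $t$ with $z(t)=w\in F$, property (B) together with (10) and (11) gives
$$\begin{aligned}\frac1T\int_t^{t+T/\varepsilon}\varphi(z)I&=\varphi(w)u(w)+O(\delta)+O\Big(\frac{B_F+B_\delta}T\Big)+o(1),\\ \frac\varepsilon T\int_t^{t+T/\varepsilon}h(X)&=f(w)+O\Big(\frac{B_F}T\Big).\end{aligned}$$
The remaining times have $\langle\cdot\rangle$-probability at most $2\delta+o(1)$. By Steps 1 and 2 and Cauchy–Schwarz, they contribute $O(\sqrt\delta)+o(1)$ to the averages of the left sides, with the constant in $O(\sqrt\delta)$ independent of $T$.

These averages differ from $\varepsilon^{-1}\langle\varphi(z)I\rangle$ and $\langle h(X)\rangle$ by end effects of size $O(T/(\varepsilon^2t_\varepsilon))=o(1)$. Let $\varepsilon\to0$, then $T\to\infty$, then $\delta\to0$. We obtain
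$$\varepsilon^{-1}\langle\varphi(z)I\rangle\to\int\varphi u\,d\mu,\qquad\langle h(X)\rangle\to\int f\,d\mu .$$

Comparison with (12) shows that $D\mu'=(u-1)\mu$ on $(0,\infty)$, in the sense of distributions. The right side is a locally finite measure, so $\mu$ has a locally bounded density. The same equation then shows that this density is locally Lipschitz and proportional to $\pi$. Since $\mu\{0\}=0$, it equals $\pi$. Hence $\langle h(X)\rangle\to\Gamma$. ∎

*Proof of Theorem 1(c).* By Lemma 2(ii) and Proposition 5, it suffices to show that a menu policy implements its menu.

Each round contains a bounded number of switches and serves all the work present at its start. So at most one round starts in an interval of length $x/(2\varepsilon)$ on which $\varepsilon W\ge x$. This proves (A), with $g(x)=x/2$.

For (B), take a regular $t$ with $z(t)=w\in F$. By (11), every round that starts in the window uses the cycle $C=C(w)$.

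While class $k$ is served, $\varepsilon W_k$ falls at rate $1-\rho_k$ in scaled time, up to an error $o(1)$. Each visit therefore occupies scaled time at most $w/(1-\rho_k)+o(1)$ in the window. So each round occupies a scaled time bounded independently of $T$.

A gated tour inside the window lasts $w+o(1)$ and leaves exactly the jobs that arrived during it. Hence, after a bounded initial period, every round starts at $X=w\rho+o(1)$.

Such a round follows the cycle $wC$ up to $o(1)$, by induction on its visits. Indeed, by $G_t$ and (11), the number of class-$k$ completions in any interval, multiplied by $\varepsilon m_k$, equals the scaled time spent on class $k$, up to $o(1)$. So the quota of a visit with fluid duration $b$ takes scaled time $bw+o(1)$. The fluid queue is nonnegative at the end of that visit and falls at rate $1-\rho_k>0$. So emptiness can shorten the visit by only $o(1)$.

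The cycle $wC$ has charge $u(w)$ and cost $f(w)$ per unit time. The window contains $O(T)$ rounds, so for fixed $T$ the errors add up to $o(1)$. The initial period and the last incomplete round contribute an amount bounded independently of $T$. This proves (B). ∎

## 7. Cyclic routing

From now on, costs are linear. We start with an inequality that holds on any graph. If a cycle of duration $L$ visits class $k$ a total of $n_k$ times, then
$$\frac1L\int_0^Lx_k\ \ge\ \frac{\rho_k(1-\rho_k)L}{2n_k}. \tag{16}$$
To see this, note that class $k$ is unserved for total time $(1-\rho_k)L$, in at most $n_k$ gaps of lengths $l_j$. Periodicity gives $\int x_k\dot x_k=0$, and therefore
$$(1-\rho_k)\int_0^Lx_k=\int_{\text{gaps}}x_k\ge\frac{\rho_k}2\sum_jl_j^2\ge\frac{\rho_k(1-\rho_k)^2L^2}{2n_k}.$$

For a rule with constant parameters $(a,c)$, the density $\pi$ is a gamma density with shape $1+a/D$ and scale $D$. Its value is thus
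$$\Gamma=c\,(D+a). \tag{17}$$

*Proof of Theorem 2.* Consider a cycle of level $w$ that goes around the graph $n$ times in time $n\tau$. Summing (16) over $k$ gives $\alpha\tau\le w$. Summing it with weights $h_k-h_K$ shows that the average cost is at least $h_Kw+\beta\tau$.

For every $\tau\le w/\alpha$, this cost is attained by the *rotation* of period $\tau$. It serves class $k$ for time $\rho_k\tau$, exhausts classes $1,\dots,K-1$, and leaves $w-\alpha\tau$ in class $K$. Hence
$$H(w,p)=h_Kw+\inf_{0<\tau\le w/\alpha}\{\beta\tau+sp/\tau\},$$
which is the stated formula.

Take the rule that uses, at level $w$, the rotation of period $\min(\tau(w),w/\alpha)$. By Lemma 2(i), $\tau(w)$ is positive for $w>0$ and tends to infinity, so this is indeed a rule. By (7), its value is $\gamma$. We show that the stated policy implements it.

Let a round run from one arrival at class $K$ to the next. It contains $K$ switches. It either exhausts every queue or lasts at least its time limit. So (A) holds with
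$$g(x)=\tfrac12\min\Big(x,\ \rho_K\inf_{w\ge x}\tau(w)\Big).$$

For (B), take a regular $t$ with $z(t)=w\in F$. Rounds inside the window have scaled lengths bounded above and below, so there are $O(T)$ of them. Their scaled time limits are $\rho_K\tau(w)+o(1)$, and finishing a job takes scaled time $o(1)$. The duration and final state of a fluid visit are Lipschitz functions of its initial state and time limit. So, from the first arrival at class $K$, the system stays within $o(1)$ of a fluid path of level $w$ run under the same policy. It remains to show that this path approaches the rotation geometrically fast.

At fluid time $v$, put $y_k=v-x_k/\rho_k$, so that $v=w+\sum_k\rho_ky_k$. A visit to class $k$ changes only $y_k$. An exhaustive visit replaces it by
$$E_k(y)=\frac{w+\sum_{j\ne k}\rho_jy_j}{1-\rho_k},$$
and a visit to class $K$ replaces $y_K$ by $\min(y_K+\tau(w),E_K(y))$. The rotation is one trajectory of this recursion.

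Let $d$ be the difference between two trajectories after equally many visits. Each update replaces one coordinate of $d$ by a convex combination of its coordinates. For $k<K$, the combination gives weight at least $\rho_K$ to $d_K$. The intervals $[\min_kd_k,\max_kd_k]$ are therefore nested, and each round multiplies their length by at most $1-\rho_K$. The differences in states and visit durations are thus summable, uniformly for $w\in F$. This proves (B), and Proposition 5 gives $\overline J_\varepsilon\to\gamma$.

The same argument with $\tau\equiv\infty$ shows that exhaustive service implements the constant rule with $a=\alpha s$ and $c=h_K+\beta/\alpha$. Its limiting cost is given by (17) and is at least $\gamma_{\rm fix}$. By Theorem 3, proved next, this exceeds $\gamma$ when $\beta>0$. ∎

## 8. The value of dynamic control

*Proof of Theorem 3.* The first assertion follows from Section 6, (17) and Lemma 1(b). In particular, $\gamma\le\gamma_{\rm fix}$.

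Let $s_{\min}=\min_es_e$. A unit cycle of duration $L$ has $n_k/L\le a_C/s_{\min}$. So (16) gives
$$a_C\ge\alpha s_{\min}>0,\qquad c_C\ge h_K+\beta s_{\min}/a_C. \tag{18}$$
By Lemma 2(ii), the upper bounds on $\gamma_{\rm fix}$ will follow from lower bounds on the value $\Gamma$ of an arbitrary menu. We use the inequality $c_C\ge\gamma_{\rm fix}/(D+a_C)$.

*The factor $1+D/a_*$.* For a menu, $\pi(0+)=0$. Integrating $D\pi'=(u-1)\pi$ therefore gives $\int u\pi=1$. Also
$$fu=a_Cc_C\ge\frac{\gamma_{\rm fix}}{1+D/a_*}.$$
By Jensen's inequality, $\int\pi/u\ge1$. Hence $\Gamma\ge\gamma_{\rm fix}/(1+D/a_*)$.

*The factor $4/3$.* Define the $C^1$ function
$$\psi(v)=\begin{cases}3v/4-v^2/8,&0\le v\le2,\\ 2v/(v+2),&v\ge2.\end{cases}$$
We claim that
$$\psi'-\psi+\frac{b\psi}v+\frac v{1+b}\ \ge\ \frac34\qquad(v>0,\ b\ge0). \tag{19}$$

For $v\le2/3$ we have $\psi\ge v^2$, so the left side is smallest at $b=0$. There it equals $3/4+v^2/8$.

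For larger $v$, use $(1+b)\psi/v+v/(1+b)\ge2\sqrt\psi$. It then suffices to show that
$$(1-\sqrt\psi)^2\le\tfrac14+\psi'-\psi/v .$$

- For $2/3\le v\le2$, the right side is $(2-v)/8$, and $2/3\le\sqrt\psi\le1$. So the left side is at most $(1-\psi)/5=(2-v)(4-v)/40\le(2-v)/8$.
- For $v\ge2$, the right side is $(\psi-1)^2/4$. The inequality follows from $1+\sqrt\psi\ge2$.

This proves (19). Take $v=w/D$, $b=a_{C(w)}/D$ and $\varphi(w)=\gamma_{\rm fix}\,\psi(w/D)$. Then (19) gives
$$f+D\varphi'-\varphi+u\varphi\ge\tfrac34\gamma_{\rm fix}.$$
By (5), $\Gamma\ge\frac34\gamma_{\rm fix}$.

*Equality.* If all $h_k$ are equal, then $c_C=h_1$ for every $C$. The function $p(w)=h_1w$ solves (2) with $\gamma=h_1(D+a_*)=\gamma_{\rm fix}$.

Otherwise $\beta>0$. A minimizing sequence for $\gamma_{\rm fix}$ has a limit point $(a,c)$, and $c>h_K$ by (18). We have $cw+ap/w\ge H(w,p)$, and the computation giving (7) applies to the constant pair $(a,c)$. If $\gamma_{\rm fix}=\gamma$, it forces
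$$cw+ap(w)/w=H(w,p(w))\qquad\text{for all }w>0 .$$
Divide by $w$ and let $w\to\infty$. Since $p(w)=O(w)$, we get $c=c_*$. But shrinking any unit cycle towards the vertex $\mathbf e_K$, as in Lemma 1(b), shows that $c_*=h_K$. This is a contradiction. ∎

## 9. No polling table need be optimal

The problem in Theorem 4 reduces to a one-dimensional lattice gas with convex repulsion. The optimality of evenly spaced sequences in such problems goes back to Hubbard [13]; see also [2, 10] and, in queueing control, [1]. We include the short argument needed here. Aperiodic trajectories under given threshold rules in overloaded polling systems were found in [18].

*Proof of Theorem 4.* By Theorem 3, $\gamma=D+a_*$. Policies that follow a given table are policies on the directed cycle with one station for each entry of the table. Apply Theorems 1 and 3 to that graph. Their limiting cost is at least $D+a_{\rm tab}$, where $a_{\rm tab}$ is the infimum of $a_C$ over unit cycles whose walk repeats the table. We will choose $s_1,s_2$ so that $a_{\rm tab}>a_*$ for every table.

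A table is a periodic sequence of excursions from station $3$. Put $\omega_n=0$ if excursion $n$ goes to station $1$, and $\omega_n=1$ if it goes to station $2$. The frequency $\theta$ of ones is a rational number in $(0,1)$. The mean charge per excursion is
$$\ell(\theta)=(1-\theta)s_1+\theta s_2 .$$

*Exhaustive service maximizes the elapsed time.* Fix a walk and an initial fluid state. Let $b_j$ be the cumulative service given to class $j$. At the end of a visit to class $k$, nonnegativity of $x_k$ says that
$$(1-\rho_k)b_k\le x_k(0)+\rho_k\sum_{j\ne k}b_j ,$$
with equality under exhaustive service. By induction on the visits, exhaustive service maximizes every $b_j$, and hence the elapsed time $\sum_jb_j$.

*The exhaustive path.* Let $y_n$ be the class-$1$ content when excursion $n$ begins, with class $3$ empty. Exhausting an outer queue of content $y$, and then class $3$, takes time $9y/4$ and leaves $y/4$ in that outer queue. So
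$$y_{n+1}=(y_n+3\omega_n)/4,$$
and excursion $n$ lasts $\frac94|\omega_n-y_n|$. Every solution approaches the periodic one, $y_n=3\sum_{j\ge1}4^{-j}\omega_{n-j}$, which is a unit cycle. On this cycle, excursion $n$ lasts
$$\frac{27}4\sum_{j\ge1}4^{-j}\,|\omega_n-\omega_{n-j}| .$$

Use the identity $4^{-j}=\frac94\sum_{L\ge2}4^{-L}(L-j)_+$. If $L$ consecutive letters contain $n_L$ ones, they contain $n_L(L-n_L)$ pairs of unequal letters. So the mean duration of an excursion is
$$\frac{243}{16}\sum_{L\ge2}4^{-L}\operatorname{avg}\big[n_L(L-n_L)\big],$$
where the average is over the positions in one period.

Let $\chi_L$ be the concave, piecewise linear function that interpolates $n(L-n)$ at the integers. By Jensen's inequality, the mean duration is at most
$$\bar\tau(\theta):=\frac{243}{16}\sum_{L\ge2}4^{-L}\chi_L(L\theta).$$
Equality holds for $\omega_n=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor$, because then $n_L\in\{\lfloor L\theta\rfloor,\lceil L\theta\rceil\}$. Therefore
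$$a_{\rm tab}\ge\frac{\ell(\theta)}{\bar\tau(\theta)},\qquad a_*=\inf_{\theta\in\mathbb Q\cap(0,1)}\frac{\ell(\theta)}{\bar\tau(\theta)} .$$

*Choice of switchover times.* The function $\bar\tau$ is continuous and concave, and it vanishes at $0$ and $1$. It has a corner at every rational in $(0,1)$, so it is strictly concave.

Fix an irrational $\theta_0\in(0,1)$, and let $\ell$ be a supporting line of $\bar\tau$ at $\theta_0$. Then $s_1=\ell(0)$ and $s_2=\ell(1)$ are positive. For these switchover times $a_*=1$, whereas $\ell(\theta)/\bar\tau(\theta)>1$ for every rational $\theta\in(0,1)$. Hence $a_{\rm tab}>a_*$ for every table.

This conclusion is unchanged when $s_1$ and $s_2$ are multiplied by a common factor. Since $\theta_0$ is the unique minimizer of $\ell/\bar\tau$, distinct values of $\theta_0$ give distinct ratios $s_1/s_2$. ∎

## 10. Scope

The results concern service in order of arrival within each class, finite moments of all orders, and switchover times without monetary setup costs. We do not prove a rate of convergence, and we do not claim that $4/3$ is sharp. On a general graph, $H$ is given by the deterministic problem (1) rather than in closed form. Theorem 4 shows that the infimum in (1) need not be attained, even when $p>0$.

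## References

1. E. Altman, B. Gaujal and A. Hordijk. *Discrete-Event Control of Stochastic Networks: Multimodularity and Regularity.* Springer, 2003.
2. P. Bak and R. Bruinsma. One-dimensional Ising model and the complete devil's staircase. *Phys. Rev. Lett.* 49 (1982).
3. D. Bertsimas and J. Niño-Mora. Optimization of multiclass queueing networks with changeover times via the achievable region approach, Parts I and II. *Math. Oper. Res.* 24 (1999).
4. S. Borst and O. Boxma. Polling: past, present, and perspective. *TOP* 26 (2018).
5. O. Boxma, H. Levy and J. Weststrate. Efficient visit frequencies for polling tables: minimization of waiting cost. *Queueing Systems* 9 (1991).
6. O. Boxma, H. Levy and U. Yechiali. Cyclic reservation schemes for efficient operation of multiple-queue single-server systems. *Ann. Oper. Res.* 35 (1992).
7. A. Braverman, J. G. Dai and M. Miyazawa. Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. *Stochastic Systems* 7 (2017).
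8. E. G. Coffman, A. A. Puhalskii and M. I. Reiman. Polling systems with zero switchover times: a heavy-traffic averaging principle. *Ann. Appl. Probab.* 5 (1995).
9. E. G. Coffman, A. A. Puhalskii and M. I. Reiman. Polling systems in heavy traffic: a Bessel process limit. *Math. Oper. Res.* 23 (1998).
10. B. Hajek. Extremal splittings of point processes. *Math. Oper. Res.* 10 (1985).
11. M. Hofri and K. W. Ross. On the optimal control of two queues with server setup times and its analysis. *SIAM J. Comput.* 16 (1987).
12. Y. Hu, J. Dong and O. Perry. Asymptotic optimality of the binomial-exhaustive policy for polling systems with large switchover times. *Ann. Appl. Probab.* 32 (2022). arXiv:2005.08840.
13. J. Hubbard. Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts. *Phys. Rev. B* 17 (1978).
14. O. B. Jennings. Averaging principles for a diffusion-scaled, heavy-traffic polling station with K job classes. *Math. Oper. Res.* 35 (2010).
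15. J. Kiefer and J. Wolfowitz. On the characteristics of the general queueing process, with applications to random walk. *Ann. Math. Statist.* 27 (1956).
16. W.-M. Lan and T. L. Olsen. Multiproduct systems with both setup times and costs: fluid bounds and schedules. *Oper. Res.* 54 (2006).
17. Z. Liu, P. Nain and D. Towsley. On optimal polling policies. *Queueing Systems* 11 (1992).
18. I. M. MacPhee, M. V. Menshikov, S. Popov and S. Volkov. Periodicity in the transient regime of exhaustive polling systems. *Ann. Appl. Probab.* 16 (2006).
19. D. M. Markowitz, M. I. Reiman and L. M. Wein. The stochastic economic lot scheduling problem: heavy traffic analysis of dynamic cyclic policies. *Oper. Res.* 48 (2000).
20. D. M. Markowitz and L. M. Wein. Heavy traffic analysis of dynamic cyclic policies: a unified treatment of the single machine scheduling problem. *Oper. Res.* 49 (2001).
21. A. Matveev, V. Feoktistova and K. Bolshakova. On global near optimality of special periodic protocols for fluid polling systems with setups. *J. Optim. Theory Appl.* 171 (2016).
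22. M. I. Reiman and L. M. Wein. Dynamic scheduling of a two-class queue with setups. *Oper. Res.* 46 (1998).
23. D. Tian and R. Shone. Stochastic dynamic job scheduling with interruptible setup and processing times: an approach based on queueing control. arXiv:2509.06578.
24. R. D. van der Mei. Towards a unifying theory on branching-type polling systems in heavy traffic. *Queueing Systems* 57 (2007).
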